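\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the existence and speed asymptotics of time periodic bistable waves for Lotka-Volterra competition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Liang proved that a time periodic Lotka-Volterra system with strong competition has a bistable traveling wave when the period $T$ is small or large, and that the wave speed approaches an explicit limit at the rate $T$ or $1/T$, respectively. We give one short proof of both theorems, under the same hypotheses. Near a homogeneous wave, the flow over a fixed time halves distances modulo translations, provided that the time integrals of the coefficients are close to those of constants. Rapid and slow oscillations both have this property, and iterating the contraction gives the wave, the uniqueness of its speed and the two rates. Apart from standard parabolic theory, the proof uses only the existence and uniqueness of the monotone wave for constant coefficients.
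\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
This paper is concerned with fronts of the competition-diffusion system
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\partial_t u_1&=d_{1,T}(t)\partial_{xx}u_1+u_1\big(r_{1,T}(t)-a_{1,T}(t)u_1-k_{1,T}(t)u_2\big),\\
\partial_t u_2&=d_{2,T}(t)\partial_{xx}u_2+u_2\big(r_{2,T}(t)-a_{2,T}(t)u_2-k_{2,T}(t)u_1\big),
\end{aligned}\right.\qquad (t,x)\in\R^2 .
\end{equation}
Here $T>0$ and $(d_{i,T},r_{i,T},a_{i,T},k_{i,T})(t)=(d_i,r_i,a_i,k_i)(t/T)$, where $d_i,r_i,a_i,k_i\in C^2(\R)$ are positive and $1$-periodic. The unknowns are the densities of two competitors in a habitat that changes with period $T$. When it is alone, species $i$ settles at the unique positive $T$-periodic solution $p_{i,T}$ of
\begin{equation}\label{eq:logistic}
p'=p\big(r_{i,T}(t)-a_{i,T}(t)p\big).
\end{equation}
By a \emph{periodic traveling wave} connecting $(0,p_{2,T})$ and $(p_{1,T},0)$, with speed $c_T$, we mean a nonnegative classical solution $u_i(t,x)=\phi_{i,T}(x-c_Tt,t)$ whose profile is $T$-periodic in the second variable and satisfies, uniformly in $t$,
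$$
(\phi_{1,T},\phi_{2,T})(-\infty,t)=(p_{1,T}(t),0),\qquad (\phi_{1,T},\phi_{2,T})(+\infty,t)=(0,p_{2,T}(t)).
$$

For constant coefficients with $r_1a_2<k_1r_2$ and $r_2a_1<k_2r_1$ (strong competition), a monotone wave exists, is unique up to translation and is stable \cite{CG,Ga,Ka,KF}. For periodic coefficients, Bao and Wang \cite{BW} constructed waves under inequalities that force the kinetic system to have a single coexistence state. In the scalar case, we refer to Alikakos, Bates and Chen \cite{ABC} for existence, to Contri \cite{Co} for small periods, and to Ding \cite{Di} for the limits of the speed.

Ding and Liang \cite{DL} treated \eqref{eq:main} for small and for large $T$, assuming only that the relevant limiting systems are strongly competitive. They obtain the wave from the theory of bistable monotone semiflows of Fang and Zhao \cite{FZ}. This requires the instability of every periodic coexistence state, which is proved separately in each regime, and for large $T$ through a classification of the entire orbits of the frozen kinetic systems. Their speed estimates then rest on the global stability of the periodic wave, on a family of sub- and super-solutions for each regime, and on an implicit function argument for the frozen waves.

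Our objective is to prove their two theorems by a single argument that needs none of these steps.

\subsection{Periodic traveling waves in rapidly oscillating environments}
Write $\bar f=\int_0^1f(s)\,ds$, and assume
\begin{itemize}
\item[{\bf (A1)}] $\bar r_1\bar a_2<\bar k_1\bar r_2$ and $\bar r_2\bar a_1<\bar k_2\bar r_1$.
\end{itemize}
Let $c_0$ be the wave speed of the homogenized system, that is, of \eqref{eq:main} with the constant coefficients $\bar d_i,\bar r_i,\bar a_i,\bar k_i$.

\begin{theo}[{\cite[Theorem 1.1]{DL}}]\label{th:small}
Under {\rm(A1)}, there are $T_*,M_1>0$ such that, for $0<T<T_*$, system \eqref{eq:main} has a periodic traveling wave connecting $(0,p_{2,T})$ and $(p_{1,T},0)$. All such waves have the same speed $c_T$, and
$$|c_T-c_0|\le M_1T.$$
\end{theo}

\subsection{Periodic traveling waves in slowly oscillating environments}
Assume now
\begin{itemize}
\item[{\bf (A2)}] $r_1(s)a_2(s)<k_1(s)r_2(s)$ and $r_2(s)a_1(s)<k_2(s)r_1(s)$ for every $s\in\R$.
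\end{itemize}
Let $c(s)$ be the wave speed of the system with the frozen coefficients $d_i(s),r_i(s),a_i(s),k_i(s)$, and put $c^*=\int_0^1c(s)\,ds$.

\begin{theo}[{\cite[Theorem 1.2]{DL}}]\label{th:large}
Under {\rm(A2)}, there are $T^*,M_2>0$ such that, for $T>T^*$, system \eqref{eq:main} has a periodic traveling wave connecting $(0,p_{2,T})$ and $(p_{1,T},0)$. All such waves have the same speed $c_T$, and
$$|c_T-c^*|\le \frac{M_2}{T}.$$
\end{theo}

We comment on the proof and its sources. On a time interval of fixed length, the integrals of the coefficients differ from those of suitable constants by $O(\eps)$, where $\eps=T$ in the first regime and $\eps=1/T$ in the second. We show that the flow is then a contraction modulo translations near the corresponding homogeneous wave. A solution starting from that wave therefore stays $O(\eps)$-close to the homogeneous waves for all time, and converges to a periodic wave. Its displacement in each unit of time is the homogeneous speed up to $O(\eps)$.

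The ingredients are classical, and our contribution is the way they are combined. Lemma \ref{lem:finite} uses the first-order corrector of averaging theory, as do \cite{Di,DL}. Lemma \ref{lem:linear} is a form of the known linear stability of monotone waves \cite{KF,VVV}. We prove it with the barrier of Fife and McLeod \cite{FM} and a squeezing step in the manner of Chen \cite{Ch}. That an attracting family of solutions persists under perturbation is a familiar principle \cite{He}. It was recently applied to scalar equations with small or large spatial period by Ding, Liang and Xu \cite{DLX}, through a contracting graph transform. Smooth dependence of the homogeneous wave on the parameters is known \cite{Ka,Ke,DL}. We need only Lipschitz dependence, which we read off from the contraction.

\subsection{Sign of wave speeds}
As observed in \cite{DL}, the two limits can have opposite signs, so that the period decides which species invades.

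\begin{cor}[{\cite[Theorem 1.4]{DL}}]\label{cor:sign}
There are coefficients satisfying {\rm(A1)}, {\rm(A2)}, $d_1\equiv d_2$ and $a_1\equiv a_2$ for which $c_0c^*<0$. For them, $c_T$ has one sign for small $T$ and the other for large $T$.
\end{cor}

The sign criterion for a fixed period in \cite[Theorem 1.3]{DL} is independent of these results and is not treated here.

\medskip
\noindent{\bf Outline of this paper.} Section 2 sets up the cooperative form of the system and proves two lemmas on homogeneous waves. Section 3 proves the contraction and a general theorem on nearly homogeneous coefficients. Theorems \ref{th:small} and \ref{th:large} are deduced in Section 4, and Corollary \ref{cor:sign} in Section 5.

\section{Preliminaries}
We write $|\cdot|$ for the maximum norm of a vector, $\|\cdot\|$ for the supremum norm in $x$, and $\mathbf 0=(0,0)$, $\mathbf 1=(1,1)$. Vector inequalities are componentwise, and $\ll$ means strict inequality in both components.

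\subsection{The cooperative system}
For $\lambda=(\nu_1,\nu_2,\alpha_1,\alpha_2,\beta_1,\beta_2)\in\R^6$, put $D(\lambda)=\diag(\nu_1,\nu_2)$ and
$$
F(\lambda,v)=D(\lambda)\partial_{xx}v+g(\lambda,v),\qquad
g(\lambda,v)=\begin{pmatrix}v_1\big(\alpha_1(1-v_1)-\beta_1(1-v_2)\big)\\[2pt](1-v_2)(\beta_2v_1-\alpha_2v_2)\end{pmatrix}.
$$
Note that $F$ is \emph{linear in} $\lambda$ and that $g$ is quadratic in $v$. The usual substitution $v_1=u_1/p_{1,T}$, $v_2=1-u_2/p_{2,T}$ turns \eqref{eq:main} into
\begin{equation}\label{eq:coop}
\partial_tv=F(\lambda(t),v),
\end{equation}
where $\lambda$ is the function
$$
\lambda_T=\big(d_{1,T},\ d_{2,T},\ a_{1,T}p_{1,T},\ a_{2,T}p_{2,T},\ k_{1,T}p_{2,T},\ k_{2,T}p_{1,T}\big).
$$
Let $\X$ be the set of continuous $v:\R\to[0,1]^2$ with $v(-\infty)=\mathbf 1$ and $v(+\infty)=\mathbf 0$. Periodic traveling waves of \eqref{eq:main} with speed $c$ correspond to the solutions of \eqref{eq:coop} with
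\begin{equation}\label{eq:wave}
v(t)\in\X,\qquad v(t+T,x)=v(t,x-cT)\qquad\text{for all }t,x\in\R .
\end{equation}
No wave is lost by restricting the range to $[0,1]^2$. Indeed, if $w=u_i/p_{i,T}$ exceeded $1$ somewhere, it would attain its maximum, contradicting $\partial_tw\le d_{i,T}\partial_{xx}w+a_{i,T}p_{i,T}w(1-w)$.

From now on we fix a compact cube $B\subset(0,\infty)^6$, on which all constants may depend. A \emph{coefficient} is a continuous function $\lambda:\R\to B$. Let $S^\lambda_tv$ be the solution of \eqref{eq:coop} at time $t$ with initial value $v\in\X$. The system is cooperative in $[0,1]^2$. Thus $S_t^\lambda$ maps $\X$ into itself, preserves order and commutes with translations, and so it also preserves monotonicity in $x$. The map $t\mapsto S^\lambda_tv$ is continuous for $\|\cdot\|$, so the limits in \eqref{eq:wave} are automatically uniform in the moving frame.

The propagator of $\partial_t-D(\lambda(t))\partial_{xx}$ is convolution with Gaussians of variance $2\int\nu_i\,dt$. Duhamel's formula therefore gives the following standard estimates, \emph{uniformly over all coefficients}, however fast they oscillate. If $A$ is a bounded matrix function and $\partial_tz=D(\lambda(t))\partial_{xx}z+A(t,x)z+f$, then
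\begin{equation}\label{eq:gronwall}
\|z(t)\|\le \me^{Ct}\big(\|z(0)\|+t\sup|f|\big),
\end{equation}
where $C$ depends on $\sup|A|$. If $f=0$, then $z$ also has H\"older bounds in $(t,x)$, proportional to $\|z(0)\|$, on compact time intervals in $(0,\infty)$. Here and below, solutions of linear systems are understood to be bounded on compact time intervals. For $v,w\in\X$ we have
\begin{equation}\label{eq:standard}
\|S_t^\lambda v-S_t^\lambda w\|\le \me^{Ct}\|v-w\|\quad(t\ge0),\qquad \|S_t^\lambda v\|_{C^4(\R)}\le C\quad(t\ge1).
\end{equation}

\subsection{Distance and position of fronts}
For $v,w\in\X$, set
$$
\dist(v,w)=\min_{h\in\R}\|v-w(\cdot-h)\|.
$$
The minimum exists because the norm is continuous in $h$, is at most $1$, and tends to $1$ as $|h|\to\infty$. Hence $\dist$ is a metric on $\X$ modulo translations. It is complete, since a sequence with summable consecutive distances can be translated term by term into a uniformly convergent one. The first estimate in \eqref{eq:standard} also holds for $\dist$.

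We define the position of $v\in\X$ by
$$
\ell(v)=\int_\R\big(\chi(v_1(x))-1_{\{x<0\}}\big)\,dx,\qquad \chi(s)=\min\{1,\max\{0,3s-1\}\}.
$$
The functional $\ell$ is order preserving, and $\ell(v(\cdot-h))=\ell(v)+h$. Since $\chi$ is constant on each side of $[\frac13,\frac23]$,
\begin{equation}\label{eq:ell}
|\ell(v)-\ell(w)|\le 3\operatorname{meas}\big\{\tfrac14\le w_1\le\tfrac34\big\}\,\|v-w\|\qquad\text{if }\|v-w\|\le\tfrac1{12}.
\end{equation}
In particular, $\ell$ is continuous for $\|\cdot\|$.

\subsection{Homogeneous waves}
Let $\Lambda$ be the set of $\mu\in B$ with $\alpha_1<\beta_1$ and $\alpha_2<\beta_2$. For a constant coefficient $\mu\in\Lambda$, the pair $(v_1,1-v_2)$ solves a strongly competitive Lotka-Volterra system. The following classical result is the only fact about waves that we quote.

\begin{prop}[\cite{CG,Ga,Ka}]\label{prop:homog}
For each $\mu\in\Lambda$ there are exactly one $c_\mu\in\R$ and, up to translation, exactly one $\phi_\mu\in\X$ with $\phi_\mu'\ll\mathbf 0$ such that $\phi_\mu(x-c_\mu t)$ solves $\partial_tv=F(\mu,v)$.
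\end{prop}

We measure the deviation of a coefficient $\lambda$ from a constant $\mu$ by
$$
[\lambda-\mu]_\tau=\max_{0\le t\le\tau}\Big|\int_0^t(\lambda(s)-\mu)\,ds\Big|.
$$

\begin{lem}\label{lem:finite}
For each $\tau\geq1$ there is $C$ such that, for all coefficients $\lambda$, all $\mu\in\Lambda$ and all $v\in\X$,
$$
\|S_t^\lambda v-\phi_\mu(\cdot-c_\mu t)\|\le C\big(\|v-\phi_\mu\|+[\lambda-\mu]_\tau\big)\qquad(0\le t\le\tau).
$$
Consequently, $\dist(S_t^\lambda v,\phi_\mu)\le C(\dist(v,\phi_\mu)+[\lambda-\mu]_\tau)$ for these $t$.
\end{lem}

\begin{proof}
Put $\eps=[\lambda-\mu]_\tau$, $\Phi(t,x)=\phi_\mu(x-c_\mu t)$ and
$$
W=\Phi+F\Big(\int_0^t(\lambda(s)-\mu)\,ds,\ \Phi\Big).
$$
By \eqref{eq:standard}, $\Phi(t)$ is bounded in $C^4(\R)$, and so $\partial_t\Phi=F(\mu,\Phi)$ is bounded in $C^2(\R)$, uniformly in $\mu$. As $F$ is linear in its first argument, we get $\|W-\Phi\|_{C^2(\R)}\le C\eps$ and
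$$
\partial_tW=F(\mu,\Phi)+F(\lambda-\mu,\Phi)+O(\eps)=F(\lambda,\Phi)+O(\eps)=F(\lambda,W)+O(\eps)
$$
on $[0,\tau]\times\R$. Now apply \eqref{eq:gronwall} to $S_t^\lambda v-W$, whose initial value is $v-\phi_\mu$.
\end{proof}

Next, fix $\mu\in\Lambda$ and linearize about the wave in its moving frame:
$$
Lz=D(\mu)\partial_{xx}z+c_\mu\partial_xz+A(x)z,\qquad A(x)=\partial_vg(\mu,\phi_\mu(x)).
$$
The off-diagonal entries of $A(x)$ are positive, and
$$
A(+\infty)=\begin{pmatrix}\alpha_1-\beta_1&0\\ \beta_2&-\alpha_2\end{pmatrix},\qquad
A(-\infty)=\begin{pmatrix}-\alpha_1&\beta_1\\0&\alpha_2-\beta_2\end{pmatrix}
$$
have negative eigenvalues. The function $\psi=-\phi_\mu'\gg\mathbf 0$ satisfies $L\psi=0$ and $\psi(\pm\infty)=\mathbf 0$.

\begin{lem}\label{lem:linear}
As $t\to+\infty$, we have $\inf_{m\in\R}\|z(t)-m\psi\|\to0$, uniformly over the solutions of $\partial_tz=Lz$ with $\|z(0)\|\le1$.
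\end{lem}

\begin{proof}
Take a smooth $\omega(x)\ge\mathbf 1$ equal to $(1,k)$ near $+\infty$ and to $(k,1)$ near $-\infty$, with $k$ so large that $A(\pm\infty)\omega(\pm\infty)\ll\mathbf 0$. For some $\gamma>0$ we have $L\omega\le-\gamma\omega$ outside a compact set. Hence $L\omega\le-\gamma\omega+\gamma N\psi$ on $\R$ for some $N>0$. Then $\me^{-\gamma t}\omega+N(1-\me^{-\gamma t})\psi$ is a super-solution, so every solution satisfies
\begin{equation}\label{eq:barrier}
z(s)\le\omega\quad\Longrightarrow\quad z(t)\le \me^{-\gamma(t-s)}\omega+N\psi\quad\text{for }t\ge s.
\end{equation}

If the lemma fails, there are solutions $z_n$ with $\|z_n(0)\|\le1$ and times $t_n\to+\infty$ such that $z_n(t_n)$ stays at a positive distance from the line $\R\psi$. By \eqref{eq:barrier} for $\pm z_n$ and parabolic estimates, a subsequence of $z_n(t_n+\cdot)$ converges locally uniformly to a solution $z$ on $\R^2$ with $-N\psi\le z\le N\psi$. At time $0$ the convergence is uniform in $x$, by \eqref{eq:barrier} and $\psi(\pm\infty)=\mathbf 0$. So $z$ is not a multiple of $\psi$. After subtracting a multiple of $\psi$ and rescaling, we may assume that
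\begin{equation}\label{eq:osc}
\inf_{i,t,x}\frac{z_i(t,x)}{\psi_i(x)}=0,\qquad \sup_{i,t,x}\frac{z_i(t,x)}{\psi_i(x)}=1 .
\end{equation}
Replacing $z$ by $\psi-z$ if necessary, we may also assume that $z_1(s_n,0)\ge\psi_1(0)/2$ along a sequence $s_n\to-\infty$.

A subsequence of $z(s_n+\cdot)$ converges locally uniformly to a nonnegative solution which is nonzero at time $0$. By the strong maximum principle, both of its components are positive at time $1$. Choose $R$ so that $\psi\le\omega/(2N)$ for $|x|\ge R$. There is $\kappa>0$ such that $z(s_n+1)\ge\kappa\psi$ on $[-R,R]$ for large $n$. Since $z\ge\mathbf 0$, this gives
$$
2N\big(\psi-\kappa^{-1}z(s_n+1)\big)\le\omega\qquad\text{on }\R .
$$
Apply \eqref{eq:barrier} to the solution $2N(\psi-\kappa^{-1}z)$ and let $n\to\infty$. We obtain $z\ge\kappa\psi/2$ on $\R^2$, contrary to \eqref{eq:osc}.
\end{proof}

\section{Periodic traveling waves for nearly homogeneous coefficients}
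This section is devoted to the following theorem, which contains both regimes.

\begin{theo}\label{th:general}
Let $K\subset\Lambda$ be compact. There are $\eps_0,C>0$ with the following property. Let $T>0$ and $0<\eps\le\eps_0$, and let $\lambda:\R\to B$ and $\mu:\R\to K$ be continuous and $T$-periodic, with
\begin{equation}\label{eq:hyp}
|\mu(t+h)-\mu(t)|+\Big|\int_t^{t+h}\big(\lambda(s)-\mu(s)\big)\,ds\Big|\le\eps\qquad(t\in\R,\ 0\le h\le1).
\end{equation}
Then \eqref{eq:coop} has a solution satisfying \eqref{eq:wave} for exactly one $c\in\R$, and
$$
\Big|c-\frac1T\int_0^Tc_{\mu(t)}\,dt\Big|\le C\eps .
$$
\end{theo}

\subsection{The contraction}
Say that $\mu\in\Lambda$ is \emph{$(\tau,\delta)$-contracting} if
$$
\dist(S_\tau^\lambda v,S_\tau^\lambda w)\le\tfrac12\dist(v,w)
$$
for all coefficients $\lambda$ with $[\lambda-\mu]_\tau\le\delta$ and all $v,w\in\X$ within distance $\delta$ of $\phi_\mu$.

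\begin{lem}\label{lem:contraction}
Every $\mu\in\Lambda$ is $(\tau,\delta)$-contracting for some $\tau\ge1$ and $\delta>0$.
\end{lem}

\begin{proof}
Let $C_0$ be the Lipschitz constant at time $1$ in \eqref{eq:standard}. Let $L_\pm$ be the operator $L$ with $A(x)$ replaced by $A(\pm\infty)$. Choose $\tau>1$ so large that $\|z(1)\|\le C_0$ implies
\begin{itemize}
\item[(a)] $\|z(\tau)-m\psi\|\le1/4$ for some $m\in\R$, if $\partial_tz=Lz$;
\item[(b)] $\|z(\tau)\|\le1/4$, if $\partial_tz=L_+z$ or $\partial_tz=L_-z$.
\end{itemize}
This is possible by Lemma \ref{lem:linear} and by comparison with $C_0\me^{(t-1)A(\pm\infty)}\mathbf 1$, which tends to $\mathbf 0$.

Suppose that no $\delta$ works. After translations, there are $\lambda_n$ with $[\lambda_n-\mu]_\tau\to0$ and $v_n,w_n\to\phi_\mu$ uniformly, such that
$$
\eta_n:=\|v_n-w_n\|=\dist(v_n,w_n)>0,\qquad \dist(S_\tau^{\lambda_n}v_n,S_\tau^{\lambda_n}w_n)>\eta_n/2 .
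$$
Put $V_n(t,x)=(S_t^{\lambda_n}v_n)(x+c_\mu t)$, and define $W_n$ likewise from $w_n$. By Lemma \ref{lem:finite}, both tend to $\phi_\mu$ uniformly on $[0,\tau]\times\R$. As $g$ is quadratic, $z_n=(V_n-W_n)/\eta_n$ solves
\begin{equation}\label{eq:zn}
\partial_tz_n=D(\lambda_n)\partial_{xx}z_n+c_\mu\partial_xz_n+\partial_vg\Big(\lambda_n,\frac{V_n+W_n}2\Big)z_n,
\end{equation}
with $\|z_n(0)\|=1$ and $\|z_n(1)\|\le C_0$. By the estimates of Section 2.1, a subsequence converges locally uniformly in $(0,\tau]\times\R$ to a bounded function $z$. The $\lambda_n$ are bounded and their primitives converge, so $\lambda_n\rightharpoonup\mu$ weakly in $L^2(0,\tau)$. Since \eqref{eq:zn} is linear in $\lambda_n$, we get $\partial_tz=Lz$ in the sense of distributions, hence classically. Take $m$ as in (a).

By \eqref{eq:standard}, $W_n(\tau)$ is bounded in $C^2(\R)$, so $\partial_xW_n(\tau)\to-\psi$ uniformly. Therefore $W_n(\tau,\cdot-m\eta_n)=W_n(\tau)+m\eta_n\psi+o(\eta_n)$ uniformly in $x$, and
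$$
\eta_n/2<\|V_n(\tau)-W_n(\tau,\cdot-m\eta_n)\|=\eta_n\big(\|z_n(\tau)-m\psi\|+o(1)\big).
$$
So for large $n$ there are points $x_n$ with $|z_n(\tau,x_n)-m\psi(x_n)|\ge1/3$. By (a) and locally uniform convergence, a subsequence of $x_n$ tends to $+\infty$ or to $-\infty$, and then $\psi(x_n)\to\mathbf 0$. Passing to the limit in $z_n(t,x+x_n)$ as above gives a solution $\tilde z$ of $\partial_t\tilde z=L_\pm\tilde z$ with $\|\tilde z(1)\|\le C_0$ and $|\tilde z(\tau,0)|\ge1/3$. This contradicts (b).
\end{proof}

\subsection{Uniformity in the parameters}

\begin{lem}\label{lem:uniform}
Let $K\subset\Lambda$ be compact. There are $\bar\tau,\delta,C>0$ such that, for all $\mu,\mu'\in K$:
\begin{itemize}
\item[\rm(i)] $\dist(\phi_\mu,\phi_{\mu'})\le C|\mu-\mu'|$;
\item[\rm(ii)] $\mu$ is $(\tau(\mu),\delta)$-contracting for some $\tau(\mu)\in[1,\bar\tau]$;
\item[\rm(iii)] if $v\in\X$ and a coefficient $\lambda$ satisfy $\eta:=\dist(v,\phi_\mu)+[\lambda-\mu]_1\le\delta$, then
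$$|\ell(S_1^\lambda v)-\ell(v)-c_\mu|\le C\eta .$$
\end{itemize}
In particular, $\mu\mapsto c_\mu$ is continuous on $K$.
\end{lem}

\begin{proof}
By compactness, it suffices to prove each statement for $\mu,\mu'$ near a given $\mu_0\in K$. Let $\mu_0$ be $(\tau,\delta_0)$-contracting, and let $\mathcal B$ be the closed ball of radius $\delta_0$ about $\phi_{\mu_0}$ in $\X$ modulo translations.

(i) For $\mu$ near $\mu_0$, the map $S^\mu_\tau$ is a $\frac12$-contraction on $\mathcal B$. By Lemma \ref{lem:finite}, it moves the center by at most $C|\mu-\mu_0|\le\delta_0/2$, so it maps $\mathcal B$ into itself. It thus has a unique fixed point $\Psi\in\mathcal B$, and $\dist(\Psi,\phi_{\mu_0})\le2C|\mu-\mu_0|$. Being the limit of the iterates of $\phi_{\mu_0}$, the function $\Psi$ is nonincreasing.

If $\mu$ is close enough to $\mu_0$, Lemma \ref{lem:finite} also gives $S_t^\mu\Psi\in\mathcal B$ for $0\le t\le\tau$. These are again fixed points of $S_\tau^\mu$, because $S^\mu$ is a semigroup. Hence $S_t^\mu\Psi=\Psi(\cdot-h(t))$ for all $t\geq0$. The function $h(t)=\ell(S_t^\mu\Psi)-\ell(\Psi)$ is continuous and additive, hence linear. So $\Psi$ is a wave profile, and $\Psi'\ll\mathbf 0$ by the strong maximum principle. By Proposition \ref{prop:homog}, $\Psi=\phi_\mu$ up to translation. Thus $\phi_\mu,\phi_{\mu'}\in\mathcal B$ for $\mu,\mu'$ near $\mu_0$, and by Lemma \ref{lem:finite},
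$$
\dist(\phi_\mu,\phi_{\mu'})\le\dist(S_\tau^\mu\phi_\mu,S_\tau^\mu\phi_{\mu'})+\dist(S_\tau^\mu\phi_{\mu'},\phi_{\mu'})\le\tfrac12\dist(\phi_\mu,\phi_{\mu'})+C|\mu-\mu'| .
$$

(ii) By (i) and the triangle inequality, every $\mu$ near $\mu_0$ is $(\tau,\delta_0/2)$-contracting.

(iii) By (i), for $\mu$ near $\mu_0$ the measure in \eqref{eq:ell} with $w=\phi_\mu$ is at most that of the bounded set $\{\frac18\le(\phi_{\mu_0})_1\le\frac78\}$. Translate $v$ so that $\|v-\phi_\mu\|\le\eta$. If $\delta$ is small, then \eqref{eq:ell} and Lemma \ref{lem:finite} give $\ell(v)=\ell(\phi_\mu)+O(\eta)$ and $\ell(S_1^\lambda v)=\ell(\phi_\mu)+c_\mu+O(\eta)$.

The last assertion is (iii) with $v=\phi_{\mu'}$ and $\lambda\equiv\mu'$.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}}
Take $\bar\tau$, $\delta$ and $\tau(\cdot)$ from Lemma \ref{lem:uniform}. Below, constants depend only on $B$ and $K$, and $\eps_0$ is small in terms of them. By \eqref{eq:hyp},
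$$
|\mu(t+h)-\mu(t)|\le C\eps\quad(0\le h\le\bar\tau),\qquad [\lambda(t+\cdot)-\mu(t)]_{\bar\tau}\le C\eps\le\delta .
$$
Hence the preceding lemmas apply from any initial time $t$, with the constant $\mu(t)$.

\medskip
\noindent{\bf Step 1: iteration.} Put $t_0=0$ and $t_{n+1}=t_n+\tau(\mu(t_n))$. Call a solution $v:[0,\infty)\to\X$ of \eqref{eq:coop} \emph{admissible} if $\rho(t):=\dist(v(t),\phi_{\mu(t)})$ satisfies $\rho(0)\le\delta$.

Suppose that $\rho(t_n)\le\delta$, and let $y$ be the solution with $y(t_n)=\phi_{\mu(t_n)}$. Lemma \ref{lem:uniform}(ii), Lemma \ref{lem:finite} and Lemma \ref{lem:uniform}(i), in this order, give
\begin{align*}
\rho(t_{n+1})&\le\dist\big(v(t_{n+1}),y(t_{n+1})\big)+\dist\big(y(t_{n+1}),\phi_{\mu(t_n)}\big)+\dist\big(\phi_{\mu(t_n)},\phi_{\mu(t_{n+1})}\big)\\
&\le\tfrac12\rho(t_n)+C_1\eps .
\end{align*}
By induction, an admissible solution has $\rho(t_n)\le\max\{\rho(0),2C_1\eps\}\le\delta$ for all $n$. The distance between two admissible solutions $v,w$ is therefore at least halved on each interval $[t_n,t_{n+1}]$. Using Lemma \ref{lem:finite}, Lemma \ref{lem:uniform}(i) and \eqref{eq:standard} at intermediate times, we obtain
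\begin{equation}\label{eq:tube}
\rho(t)\le C(\rho(0)+\eps),\qquad \dist(v(t),w(t))\le C\,2^{-t/\bar\tau}\qquad(t\ge0).
\end{equation}

\medskip
\noindent{\bf Step 2: existence.} Let $v(t)=S_t^\lambda\phi_{\mu(0)}$. By \eqref{eq:tube}, $\dist(v(kT),\phi_{\mu(0)})\le C\eps\le\delta$ for all integers $k\ge0$. By periodicity, $v(\cdot+T)$ is then an admissible solution too, and \eqref{eq:tube} yields
$$
\sum_{k\ge0}\dist\big(v(kT),v((k+1)T)\big)<\infty .
$$
So $v(kT)$ converges modulo translations to some $U\in\X$, with $\dist(U,\phi_{\mu(0)})\le C\eps\le\delta$. By continuity of $S_T^\lambda$, we have $\dist(S_T^\lambda U,U)=0$, that is, $S_T^\lambda U=U(\cdot-cT)$ for some $c\in\R$. Hence $V(t)=S_t^\lambda U$ extends to a solution satisfying \eqref{eq:wave}.

\medskip
\noindent{\bf Step 3: the speed.} By \eqref{eq:tube}, $\dist(V(t),\phi_{\mu(t)})\le C\eps$ for $t\ge0$. Lemma \ref{lem:uniform}(iii) then gives
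$$
\big|\ell(V(t+1))-\ell(V(t))-c_{\mu(t)}\big|\le C\eps .
$$
Since $\ell(V(t))-ct$ is continuous and $T$-periodic, the mean of $\ell(V(t+1))-\ell(V(t))$ over $[0,T]$ is $c$. Averaging the last inequality proves the estimate of the theorem.

\medskip
\noindent{\bf Step 4: uniqueness of the speed.} The functional $J(u)=\ell(S_T^\lambda u)-\ell(u)$ is translation invariant and continuous on $\X$. If $w$ is admissible, then $\dist(w(kT),U)\to0$ by \eqref{eq:tube}. Hence $J(w(kT))\to J(U)=cT$, and so $\ell(w(kT))/k\to cT$.

Let $\tilde V$ be a solution satisfying \eqref{eq:wave} with speed $\tilde c$. For large $h$, the componentwise maximum
$$
w(0)=\max\{\phi_{\mu(0)},\ \tilde V(0,\cdot+h)\}\in\X
$$
is uniformly within $\delta$ of $\phi_{\mu(0)}$, so it generates an admissible solution $w$. The comparison principle gives $\ell(w(kT))\ge\ell(\tilde V(0))-h+k\tilde cT$, whence $c\ge\tilde c$. The same argument with $\min\{\phi_{\mu(0)},\tilde V(0,\cdot-h)\}$ gives $c\le\tilde c$. \qed

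\section{Proofs of Theorems \ref{th:small} and \ref{th:large}}
It remains to verify \eqref{eq:hyp} for $\lambda=\lambda_T$. Evaluating \eqref{eq:logistic} at the extrema of $p_{i,T}$ gives
$$\min(r_i/a_i)\le p_{i,T}\le\max(r_i/a_i).$$
We may therefore choose $B$ independently of $T$, containing the values of $\lambda_T$ and of the parameters $\mu_0$, $\hat\mu(s)$ defined below.

\begin{proof}[Proof of Theorem {\rm\ref{th:small}}]
Put $\bar p_i=\bar r_i/\bar a_i$. Dividing \eqref{eq:logistic} by $p_{i,T}$ and averaging gives $\bar r_i=\int_0^1a_i(s)p_{i,T}(Ts)\,ds$, so $p_{i,T}$ takes the value $\bar p_i$. Since $|p_{i,T}'|\le C$ and the period is $T$, it follows that $|p_{i,T}-\bar p_i|\le CT$. Thus $\lambda_T(t)=\hat\lambda(t/T)+O(T)$, where
$$
\hat\lambda=(d_1,\ d_2,\ a_1\bar p_1,\ a_2\bar p_2,\ k_1\bar p_2,\ k_2\bar p_1)
$$
is $1$-periodic with mean $\mu_0=(\bar d_1,\bar d_2,\bar r_1,\bar r_2,\bar k_1\bar p_2,\bar k_2\bar p_1)$. This is the parameter of the homogenized system. So (A1) says that $\mu_0\in\Lambda$, and $c_{\mu_0}=c_0$. The integral of $\hat\lambda(t/T)-\mu_0$ vanishes over each period, hence is $O(T)$ over any interval. Therefore \eqref{eq:hyp} holds with $\mu\equiv\mu_0$ and $\eps=CT$. Apply Theorem \ref{th:general} with $K=\{\mu_0\}$.
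\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:large}}]
Put $p_i=r_i/a_i$. The $T$-periodic function $y(t)=p_{i,T}(t)-p_i(t/T)$ satisfies
$$
y'=-a_{i,T}\,p_{i,T}\,y-T^{-1}p_i'(t/T).
$$
Evaluating this at the extrema of $y$ gives $|y|\le C/T$. Thus $\lambda_T(t)=\hat\mu(t/T)+O(1/T)$, where
$$
\hat\mu=(d_1,\ d_2,\ r_1,\ r_2,\ k_1p_2,\ k_2p_1).
$$
The vector $\hat\mu(s)$ is the parameter of the system frozen at $s$. So (A2) says that the compact set $K=\hat\mu([0,1])$ lies in $\Lambda$, and $c_{\hat\mu(s)}=c(s)$. Since $\hat\mu$ is Lipschitz continuous, \eqref{eq:hyp} holds with $\mu(t)=\hat\mu(t/T)$ and $\eps=C/T$. Apply Theorem \ref{th:general}, noting that $\frac1T\int_0^Tc_{\mu(t)}\,dt=c^*$.
\end{proof}

\section{Sign of wave speeds: Proof of Corollary \ref{cor:sign}}
As in \cite{DL}, we use the exact wave of Rodrigo and Mimura \cite{RM}. Take
$$
d_i=a_i=r_1=1,\qquad k_1=\tfrac13,\qquad r_2=r,\qquad k_2=2+\tfrac43r,\qquad\text{with } r>3 .
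$$
For constant $r$, the competition is strong, and substitution shows that
$$
u_1=\Big(1+\me^{\sqrt{r/6}\,(x-\sigma(r)t)}\Big)^{-1},\qquad u_2=r(1-u_1)^2,\qquad \sigma(r)=\sqrt{6/r}-\sqrt{r/6},
$$
is a monotone wave with speed $\sigma(r)$. Now let $r(s)=6+\eta+\sin2\pi s$ with $\eta\geq0$. Then (A1) and (A2) hold, $c_0=\sigma(6+\eta)$ and $c^*=\int_0^1\sigma(r(s))\,ds$. The function $\sigma$ is decreasing and strictly convex, and $\sigma(6)=0$. By Jensen's inequality, $c^*>0$ when $\eta=0$. Hence $c_0<0<c^*$ for small $\eta>0$, and Theorems \ref{th:small} and \ref{th:large} complete the proof. \qed

\end{document}
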